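\documentclass[12pt]{article}

\usepackage{mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}[1]{^{(#1)}}
\newcommand{\Add}{\textnormal{Add}}
\newcommand{\Decide}{\textnormal{Decide}}

\begin{document}

\title{On the linearity of Ramsey numbers of hedgehogs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The hedgehog $H_t$ is the 3-uniform hypergraph obtained from the complete graph $K_t$ by enlarging each edge with a new vertex of its own.
  Conlon, Fox, and R\"odl showed that its two-color Ramsey number is $O(t^3)$, and raised the possibility that it is linear in the number of vertices.
  Fox and Li came within a logarithmic factor of this, proving $r(H_t)=O(t^2\ln t)$.
  We give a short greedy proof of their theorem, which also removes the logarithm: $r(H_t)\le 12t^2$.
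\end{abstract}

\section{Introduction}

The Ramsey number $r(H;q)$ of a $k$-uniform hypergraph $H$ is the least $n$ for which a monochromatic copy of $H$ appears however the $k$-subsets of an $n$-set are colored with $q$ colors.
We abbreviate $r(H;2)$ to $r(H)$.

For the complete 3-uniform hypergraph, the classical bounds of Erd\H{o}s, Hajnal, and Rado \cite{EHR65,ER52} place $r(K_t\ind{3})$ between $2^{\Omega(t^2)}$ and $2^{2^{O(t)}}$.
With four colors, a construction of Erd\H{o}s and Hajnal shows that the growth is doubly exponential (see \cite{GRS90}).
Conlon, Fox, and R\"odl \cite{CFR17} used the following hypergraphs to show that two and four colors can behave very differently.

\begin{definition}
  The \emph{hedgehog} $H_t$ has a \emph{body} of $t$ vertices and, for each pair $\{u,v\}$ in the body, one further vertex $w_{uv}$, called the \emph{spine} of that pair.
  The $\binom{t}{2}$ spines are distinct, and the edges of $H_t$ are the triples $\{u,v,w_{uv}\}$.
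\end{definition}

They proved that $r(H_t)\le 4t^3$, whereas $r(H_t;4)\ge 2^{\Omega(t)}$.

A second motivation comes from the conjecture of Burr and Erd\H{o}s \cite{BE75}, now a theorem of Lee \cite{L17}, that graphs of bounded degeneracy have Ramsey numbers linear in their order.
Kostochka and R\"odl \cite{KR06} showed that this does not extend to hypergraphs.
Allen, Boyadzhiyska, and Pavez-Sign\'e \cite{ABP26} recently showed that it fails even for two colors and 1-degenerate 3-uniform hypergraphs.
Their example is a hedgehog in which some pairs receive many spines.

For $H_t$ itself, which is also 1-degenerate, Conlon, Fox, and R\"odl suggested that the linear bound $r(H_t)=O(t^2)$ might hold, and posed the problem of proving $r(H_t)=t^{2+o(1)}$.
Fox and Li \cite{FL20} solved that problem: for $t\ge 10$, they found a monochromatic $H_t$ in every two-coloring on $n\ge 200t^2\ln t+400t^2$ vertices.
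To our knowledge, theirs is the best previous bound and the only previous proof of a near-linear one.
It combines a peeling procedure that runs through $\Theta(t^2)$ codegree thresholds, two systems of fractional penalties, Hall's theorem, and a second moment argument.
We prove the following stronger statement using one double count and a greedy procedure.

\begin{theorem}
\label{thm:main}
  Let $t\ge 2$ and $n\ge 12t^2$. However the triples of an $n$-set are colored red and blue, there is a monochromatic copy of $H_t$. In other words,
  \[
    r(H_t)\le 12t^2.
  \]
\end{theorem}

Since $H_t$ has more than $t^2/2$ vertices, this determines $r(H_t)$ up to a constant factor.
The constant $12$ is chosen for convenience.

\section{A linear bound for hedgehogs}

Fix $t\ge 2$, a set $V$ of at least $12t^2$ vertices, and a coloring of its triples with red ($r$) and blue ($b$).
For distinct $u,v\in V$, a set $X\subseteq V$, and a color $\chi\in\{r,b\}$, define the codegree
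\[
  d\ind{\chi}_{uv}(X)=\bigl|\{w\in X\setminus\{u,v\}:\{u,v,w\}\text{ has color }\chi\}\bigr|.
\]
For $u\notin X$, let
\[
  L(u,X)=\bigl\{v\in X: d\ind{r}_{uv}(X)<t\ \text{ or }\ d\ind{b}_{uv}(X)<t\bigr\}
\]
be the set of vertices whose codegree with $u$ is low in some color.
If this set is large, then one small set can supply spines of a single color for all remaining pairs through $u$.
The double count that shows this goes back to the proof of \cite[Theorem~1(i)]{CFR17}, and we use it in essentially the form of \cite[Lemma~2.6]{FL20}.

\begin{lemma}
\label{lem:reserve}
  Let $X\subseteq V$ and $u\in V\setminus X$, and suppose that $|L(u,X)|\ge 4t$.
  Then there are a color $\chi$ and a set $R\subseteq X$ with $|R|\le 4t$ such that
  \[
    d\ind{\chi}_{uv}(R)\ge t\qquad\text{for all } v\in X\setminus R.
  \]
\end{lemma}

\begin{proof}
  After exchanging the colors if necessary, there is a set $A\subseteq X$ of exactly $2t$ vertices such that $d\ind{b}_{ua}(X)<t$ for all $a\in A$.
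  Let $B$ be the set of $v\in X\setminus A$ with $d\ind{b}_{uv}(A)\ge t$.
  The number of pairs $(a,v)\in A\times B$ with $\{u,a,v\}$ blue is at least $t|B|$ and at most $t|A|$.
  Hence $|B|\le 2t$, and $R=A\cup B$ has at most $4t$ vertices.
  Every $v\in X\setminus R$ satisfies
  \[
    d\ind{r}_{uv}(R)\ \ge\ d\ind{r}_{uv}(A)\ =\ 2t-d\ind{b}_{uv}(A)\ >\ t. \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof outline}

We grow a red body and a blue body together, drawing vertices from a shrinking set $X$ of unused vertices.
Each new vertex $u$ joins \emph{both} bodies.
As long as $L(u,X)$ is small, we choose later body vertices $v$ outside it, and immediately give the pair $uv$ a spine of each color.
If $L(u,X)$ ever becomes large, Lemma~\ref{lem:reserve} provides a private reserve of spines, in some color, for all future pairs through $u$.
We then keep $u$ only in the body of that color.
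It does not matter which color this is, because the pairs that $u$ has formed with later vertices so far have spines of both colors.
In either case, $u$ costs only $O(t)$ vertices.

Setting aside a private supply of spines for each body vertex is the idea behind the peeling of Fox and Li \cite[Lemma~2.3 and Section~2.2]{FL20}, who also maintain one body for each color.
They fix the color of a vertex when it is chosen and measure codegrees in all of $V$.
Their supplies can therefore have size $\Theta(t^2)$, and have to be shared fractionally.
The new point here is to postpone the choice of color and to measure codegrees in $X$, so that the single threshold $t$ is enough.

\subsubsection{The greedy procedure}

Initially $X=V$, and the two bodies $S\ind{r}$ and $S\ind{b}$ are empty.
At any time, the vertices of $S\ind{r}\cap S\ind{b}$ are called \emph{undecided}.
While both bodies have fewer than $t$ vertices, perform one of the following steps.

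\begin{enumerate}
  \item If some undecided vertex $u$ has $|L(u,X)|\ge 4t$, pick one and perform $\Decide(u)$:
  \begin{enumerate}
    \item Apply Lemma~\ref{lem:reserve} to $u$ and $X$ to obtain a color $\chi$ and a set $R(u)$, the \emph{reserve} of $u$.
    \item Delete $R(u)$ from $X$. Keep $u$ in $S\ind{\chi}$ and remove it from the other body.
  \end{enumerate}
  \item Otherwise, pick a vertex $v\in X$ that lies in $L(u,X)$ for no undecided $u$, and perform $\Add(v)$:
  \begin{enumerate}
    \item For each color $\chi$, choose distinct vertices $w\ind{\chi}_{uv}\in X\setminus\{v\}$, one for each undecided $u$, such that $\{u,v,w\ind{\chi}_{uv}\}$ has color $\chi$.
    \item Delete $v$ and all the chosen vertices from $X$. Put $v$ in both bodies.
  \end{enumerate}
\end{enumerate}

The choices in 2(a) can be made greedily, since there are fewer than $t$ undecided vertices $u$ and each has $d\ind{\chi}_{uv}(X)\ge t$.
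A vertex chosen for red may also be chosen for blue.

\subsubsection{Bounding the number of unavailable vertices}

\begin{lemma}
\label{lem:room}
  Whenever the procedure reaches step 2, a suitable vertex $v$ exists.
\end{lemma}

\begin{proof}
  The vertices added so far are exactly those of $S\ind{r}\cup S\ind{b}$, so there are fewer than $2t$ of them.
  Let $u$ be one of them.
  The step $\Add(u)$ deleted at most $1+2(t-1)<2t$ vertices from $X$.
  Beyond these, $u$ rules out at most $4t$ vertices: the current set $L(u,X)$ if $u$ is undecided (as step 1 does not apply), and the reserve $R(u)$ otherwise.
  In total, fewer than $2t\cdot(2t+4t)=12t^2\le |V|$ vertices are ruled out, and any other vertex is suitable.
\end{proof}

\subsubsection{Finding the hedgehog}

Each vertex is added at most once and decided at most once, and by Lemma~\ref{lem:room} the procedure never gets stuck.
It therefore ends with a body of size $t$, say $S\ind{r}$.
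We assign a red spine to each pair $u,v\in S\ind{r}$, where $u$ denotes the vertex that was added first.

If $u$ was undecided when $v$ was added, take the spine $w\ind{r}_{uv}$.

Otherwise, $\Decide(u)$ came before $\Add(v)$.
The color chosen in $\Decide(u)$ was red, because $u$ is still in $S\ind{r}$.
Also, $v$ was still in $X$ after $R(u)$ was deleted, so $d\ind{r}_{uv}(R(u))\ge t$ by Lemma~\ref{lem:reserve}.
For a fixed $u$ there are fewer than $t$ such vertices $v$, so we can greedily give these pairs distinct red spines in $R(u)$.

Every body vertex and every spine was deleted from $X$ in exactly one step.
Those deleted in $\Add(v)$ are among $v$ and the vertices $w\ind{r}_{uv}$, which are distinct by 2(a).
Those deleted in $\Decide(u)$ are the spines taken from $R(u)$, which we have just chosen to be distinct.
Thus no vertex is used twice, and we have a red copy of $H_t$ with body $S\ind{r}$.
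This proves Theorem~\ref{thm:main}.
\qed

\end{document}
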